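# Convex polytopes for the arc complexes of the Möbius strip, via strip deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arcs of a Möbius strip with $n$ marked boundary points, together with its core curve, span a simplicial $(n-1)$-sphere. These spheres are the cluster complexes of the only non-orientable family in the finite type classification of Dupont and Palesi. They were known to be shellable. We prove that they are boundaries of convex polytopes, for every $n$. Each hyperbolic metric on the Möbius strip with $n$ spikes gives an explicit realisation, in which the vertex attached to an arc is a strip deformation along that arc. By letting the core become short, we also realise the variant of the complex that arises for Laurent phenomenon algebras.

## 1. Introduction

The arc complex of a surface with boundary records which arcs can be drawn disjointly. When the surface is hyperbolic, each arc also gives a tangent vector to its deformation space: one cuts along the arc and inserts an infinitely thin strip. This construction goes back to Thurston [Th].

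Danciger, Guéritaud and Kassel [DGK] proved that, on a convex cocompact surface, linear interpolation between these vectors parametrises the deformations that uniformly lengthen all closed geodesics. Guéritaud and Panda [GP], building on [Pa1], treat the spiked surfaces whose arc complex is finite. There the strips triangulate the closed cone of lengthening deformations and all of its faces. For a Möbius strip with $n$ undecorated spikes, this cone is a half-space of $\mathbb R^n$.

One can ask for more than a linear triangulation, namely that the complex lie on the boundary of a convex polytope. For polygons and punctured polygons this is classical: the dual polytopes are the associahedron [Le] and the cyclohedron [Si]. Chapoton, Fomin and Zelevinsky [CFZ] proved it for the cluster complex of every cluster algebra of finite type.

Dupont and Palesi [DP] extended cluster algebras to unpunctured marked surfaces that need not be orientable. In their *quasi-cluster algebras*, the variables are indexed by arcs and by one-sided simple closed curves. They showed that the surfaces of finite type are the discs and the Möbius strips. The Möbius strip with $n$ marked points therefore gives a new finite cluster complex $\mathcal K_n$, to which the root system methods of [CFZ] do not apply.

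Wilson [Wi1] proved that $\mathcal K_n$ is a shellable sphere. Its maximal simplices were counted in [BHL], and Panda [Pa2] proved that the subcomplex spanned by the arcs is collapsible. It has recently appeared in the study of scattering amplitudes [Su]. Wilson [Wi2] also introduced a variant $\mathcal K'_n$, adapted to the Laurent phenomenon algebras of Lam and Pylyavskyy [LP]. To our knowledge, polytopality for general $n$ has remained open for both complexes.

In this paper we settle this question.

**Theorem 1.1.** *For every $n\ge1$, the complex $\mathcal K_n$ is the boundary complex of a simplicial polytope of dimension $n$. For every hyperbolic metric on the Möbius strip with $n$ spikes, the vertices can be taken to be strip deformations along the arcs, together with one vector that shortens the core.*

*For every $n\ge2$, the complex $\mathcal K'_n$ is also the boundary complex of a simplicial polytope.*

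The precise statements are Theorems 3.1 and 5.1. Together with the classification in [DP] and the case of the associahedron, they show that **every quasi-cluster algebra of finite type has a polytopal cluster complex**.

Two earlier ideas enter the proof. From [DGK] and [GP] we take the realisation of arcs by strips, and the freedom to choose the *waist* (the narrowest point) of each strip. From Rote, Santos and Streinu [RSS] we take the method of translating the facets of a cone, with the translations controlled by the equilibrium stress on four points of the plane.

What joins these ideas is a particular choice of waists. The holonomy of a Möbius strip fixes a point at infinity, and we make every strip fix that point too. The strips along the sides and diagonals of *every* quadrilateral then satisfy a planar stress relation. Convexity reduces to the classical fact that the distance on $\mathbb R$ is of negative type.

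Theorem 1.1 is similar in spirit to the convexity of strip maps conjectured in [DGK], which Guéritaud [Gu] proved for two surfaces. It is not a case of that conjecture, since our surface has spikes and our widths are not all equal. We do not consider horoball decorations, and we make no claim about other choices of waists.

### Plan of the paper

Section 2 introduces the complexes and computes the strip deformations. Section 3 states and proves the main result. Section 4 describes the facets of the polytope. Section 5 specialises to regular Möbius strips and treats $\mathcal K'_n$. Appendix A proves the combinatorial facts that we use, and Appendix B works out the case $n=3$.

## 2. Definitions

### 2.1. Spiked Möbius strips and their deformations

Let $\Pi$ be a hyperbolic Möbius strip with $n\ge1$ spikes. It is complete, has finite area, and is bounded by $n$ bi-infinite geodesics, consecutive ones being asymptotic. Let $\kappa$ be its core geodesic, of length $\ell$.

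We work in the upper half-plane and normalise the generator of the holonomy to be
$$\gamma(z)=-\lambda\bar z,\qquad \lambda=e^{\ell}>1 .$$
The universal cover $\widetilde\Pi$ is the closed convex hull of its spikes. These are the real numbers $\xi_k$ and $\gamma\xi_k=-\lambda\xi_k$, where $(\xi_k)_{k\in\mathbb Z}$ is a positive increasing sequence with $\xi_{k+n}=\lambda^2\xi_k$.

For $k\in\mathbb Z/n$, set
$$y_k=\log\frac{\xi_{k+1}-\xi_k}{\xi_k-\xi_{k-1}},\qquad\text{so that}\qquad \sum_k y_k=2\ell. \tag{2.1}$$
Conversely, any $y\in\mathbb R^n$ with positive sum determines the gaps $\xi_{k+1}-\xi_k$ up to a common factor. They decay geometrically as $k\to-\infty$, and $\xi_k$ is the sum of the gaps preceding it. The common factor amounts to conjugating by a dilation.

Thus the $y_k$ are global coordinates on the deformation space of $\Pi$. We identify its tangent space with $\mathbb R^n$, with basis $(e_k)_{k\in\mathbb Z/n}$, and put $\mathbf 1=\sum_k e_k$. For a spike $\xi$ in the $\langle\gamma\rangle$-orbit of $\xi_k$, we write $e(\xi)=e_k$.

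### 2.2. Notation

A *side* $a$ of $\widetilde\Pi$ is a half-circle over an interval $[a^-,a^+]$ bounded by consecutive spikes. We denote by $\varepsilon_a=\pm1$ the sign of its endpoints, and set
$$|a|=a^+-a^-,\qquad m_a=\tfrac12(a^-+a^+),\qquad Q_a(x)=(x-a^-)(x-a^+).$$
Sides are ordered by their midpoints $m_a$. The side over $[\xi_k,\xi_{k+1}]$ is called $s_k$. The remaining sides are the $\gamma s_k$.

A *chord* $ab$ is a pair of sides $a<b$. It is *trivial* if $a^+=b^-$. It is *peripheral* if $\varepsilon_a=\varepsilon_b$, and *transverse* otherwise. Two chords *cross* if their four ends are distinct and alternate.

The *centre* $c_{ab}$ of a chord is defined by the identity
$$Q_b(x)-Q_a(x)=2(m_b-m_a)(c_{ab}-x). \tag{2.2}$$
We also set
$$u_{ab}=\frac{c_{ab}-a^+}{|a|}=\frac{Q_b(a^+)}{2(m_b-m_a)|a|},\qquad
v_{ab}=\frac{b^--c_{ab}}{|b|}=\frac{Q_a(b^-)}{2(m_b-m_a)|b|}. \tag{2.3}$$
Both numbers vanish if the chord is trivial, and both are positive otherwise. The map $\gamma$ reverses the order of the sides and exchanges $u$ with $v$.

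### 2.3. Arc complexes

An *arc* is a $\langle\gamma\rangle$-orbit of nontrivial chords, no two of which cross. Two arcs are *compatible* if no chord of one crosses a chord of the other. If each side of $\Pi$ is shrunk to a marked point, these become the usual notions of arc and of disjointness on the Möbius strip with $n$ marked points.

The arcs are listed below (see Appendix A).

| Type | Representative chords | Number |
|---|---|---|
| peripheral | $s_ks_{k+j}$, with $2\le j\le n$ | $n(n-1)$ |
| transverse | $(\gamma s_l)\,s_k$, with $0\le k-l\le n$ | $n(n+1)/2$ |

We call $j$ the *span* of $s_ks_{k+j}$. For $k\in\mathbb Z/n$, let $L_k$ be the transverse arc $(\gamma s_k)s_k$. For $n\ge2$, let $O_k$ be the peripheral arc $s_ks_{k+n}$, which we call an *outer loop*. It cuts off a Möbius strip with one marked point, containing $L_k$ and $\kappa$.

**Definition 2.1.** A *quasi-arc* is an arc or the core $\kappa$. The core is compatible with the peripheral arcs and with no others. The simplices of $\mathcal K_n$ are the sets of pairwise compatible quasi-arcs.

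For $n\ge2$, the complex $\mathcal K'_n$ is defined in the same way, after discarding the outer loops and declaring $\kappa$ to be compatible also with each $L_k$.

A *triangulation* is a maximal set of pairwise compatible arcs. The following facts are essentially contained in [DP]. We prove them in Appendix A.

**Lemma 2.2.**

1. *A triangulation $T$ has $n$ arcs, at least one of them transverse. Every chord crosses finitely many chords of $T$. A chord that crosses none is trivial or is a chord of $T$.*
2. *If $\alpha\in T$ and $T\smallsetminus\{\alpha\}$ contains a transverse arc, then $T\smallsetminus\{\alpha\}$ lies in a second triangulation.*
3. *Let $n\ge2$, and let $B$ be a compatible set of peripheral arcs. Some $L_k$ is compatible with $B$, and for any such $k$ the set $B\cup\{L_k,O_k\}$ is compatible. The only transverse arc compatible with $O_k$ is $L_k$. Distinct arcs $L_j,L_k$ are incompatible.*
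4. *The maximal simplices of $\mathcal K_n$ are the triangulations, and the sets $(T\smallsetminus\{\alpha\})\cup\{\kappa\}$ where $\alpha$ is the only transverse arc of a triangulation $T$.*

### 2.4. Strip deformations

Let $ab$ be a nontrivial chord, with centre $c$. Then $Q_a(c)=Q_b(c)$ is a positive number $R^2$. It is the power of the point $c$ with respect to both circles $a$ and $b$. Hence the half-circle of centre $c$ and radius $R$ is the common perpendicular of $a$ and $b$.

We represent the chord by this geodesic, and **we place its waist at the highest point $c+iR$**. These choices are $\gamma$-equivariant.

Given an arc $\alpha$, cut $\widetilde\Pi$ along all its lifts. Along each one, insert the region between two ultraparallel geodesics at distance $t$, with its narrowest cross-section at the waist. The spikes are carried along and define a new metric on $\Pi$. The derivative of this metric at $t=0$ is the *strip deformation* $f(\alpha)\in\mathbb R^n$.

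**Lemma 2.3.** *If $ab$ is a chord of $\alpha$, and $u=u_{ab}$, $v=v_{ab}$, then $f(\alpha)$ equals*
$$f(ab):=\varepsilon_a\big(u\,e(a^-)-(1+u)\,e(a^+)\big)+\varepsilon_b\big((1+v)\,e(b^-)-v\,e(b^+)\big). \tag{2.4}$$

*Proof.* The strip along $ab$ moves the inside of the half-circle, relative to the outside, by the translation of length $t$ down the vertical geodesic through the waist. This is the map $z\mapsto c+e^{-t}(z-c)$.

So every piece of $\widetilde\Pi$ is moved by a real affine map, and the new holonomy still fixes $\infty$. A horizontal translation restores the normalisation of Section 2.1. Hence the new coordinates are still given by the ratios (2.1).

For any spike $\xi$, let $y(\xi)$ be $\operatorname{sgn}(\xi)$ times the logarithm of the ratio of the gap to its right to the gap to its left. This function is $\gamma$-invariant, and $y(\xi_k)=y_k$. It is affected only by the finitely many lifts that end on one of the two sides at $\xi$. Its derivative is the sum of their separate contributions.

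The lift $ab$ gives velocity $c-\xi$ to the spikes in $[a^+,b^-]$, and velocity $0$ to the others. The logarithmic derivative of $|s|$ is therefore $u$ for $s=a$, and $v$ for $s=b$. It is $-1$ for $a<s<b$, and $0$ for all other sides. So this lift contributes
$$\varepsilon_au,\qquad-\varepsilon_a(1+u),\qquad\varepsilon_b(1+v),\qquad-\varepsilon_bv$$
at $a^-,a^+,b^-,b^+$ respectively, and nothing elsewhere.

By invariance, summing the contributions of all lifts at $\xi_k$ is the same as summing those of $ab$ over the orbit of $\xi_k$. This gives (2.4). ∎

We use (2.4) to define $f(ab)$ for *every* chord. This function is $\gamma$-invariant and vanishes on trivial chords. Moreover
$$\mathbf 1\cdot f(ab)=\varepsilon_b-\varepsilon_a=\begin{cases}0&\text{if $ab$ is peripheral,}\\ 2&\text{if $ab$ is transverse.}\end{cases} \tag{2.5}$$
By (2.1), this says that transverse strips lengthen the core at unit speed, while peripheral strips preserve its length.

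## 3. Main result

### 3.1. Heights

The *height* of a chord is
$$h(ab)=u_{ab}+v_{ab}.$$
It is $\gamma$-invariant, so each arc $\alpha$ has a height $h(\alpha)>0$. For the core we set
$$f(\kappa)=-\mathbf 1,\qquad h(\kappa)=n^2 .$$

Given $\mu\in\mathbb R^n$ and $t\ge0$, the *slack* of a chord is
$$\delta(ab)=t\,h(ab)-\mu\cdot f(ab).$$
We will use $t=0$ and $t=1$. The slack is $\gamma$-invariant and vanishes on trivial chords.

We need two expressions for it. Put $M(\xi)=\operatorname{sgn}(\xi)\,\mu\cdot e(\xi)$ for each spike $\xi$. Let $M_a$ be the affine function on $\mathbb R$ that agrees with $M$ at $a^\pm$, and let $\sigma_a=M(a^+)-M(a^-)$. For $a=s_k$ or $a=\gamma s_k$ we have $\sigma_a=\mu_{k+1}-\mu_k$.

With $c=c_{ab}$, we have $M_a(c)=M(a^+)+\sigma_au_{ab}$ and $M_b(c)=M(b^-)-\sigma_bv_{ab}$. Comparing with (2.4) gives
$$\mu\cdot f(ab)=M_b(c_{ab})-M_a(c_{ab}), \tag{3.1}$$
$$\delta(ab)=(t+\sigma_a)\,u_{ab}+(t+\sigma_b)\,v_{ab}+M(a^+)-M(b^-). \tag{3.2}$$

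### 3.2. Statements

Define
$$P_0=\{\mu\in\mathbb R^n:\ \mu\cdot f(\alpha)\le h(\alpha)\text{ for every arc }\alpha\},\qquad
P=P_0\cap\{\mu\cdot f(\kappa)\le h(\kappa)\}.$$
A quasi-arc is *tight* at $\mu$ if its inequality is an equality there.

**Theorem 3.1.** *Let $\Pi$ be any hyperbolic Möbius strip with $n\ge1$ spikes.*

- *The polyhedron $P_0$ has one vertex $\mu_T$ for each triangulation $T$, and no others. The arcs tight at $\mu_T$ are exactly those of $T$. The bounded edges join triangulations that differ by one arc. The unbounded edges are the rays $\mu_T-\mathbb R_{\ge0}\mathbf 1$, where $T$ has only one transverse arc.*
- *The set $P$ is a simple polytope of dimension $n$, with one facet for each quasi-arc. A family of facets has a common point if and only if the corresponding quasi-arcs are pairwise compatible.*
- *The points $f(\alpha)/h(\alpha)$, for all quasi-arcs $\alpha$, are the vertices of a simplicial polytope with boundary complex $\mathcal K_n$.*

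The theorem rests on the following statement about a single triangulation.

**Proposition 3.2.** *Let $T$ be a triangulation.*

1. *The vectors $f(\alpha)$, for $\alpha\in T$, form a basis of $\mathbb R^n$. So there is a unique point $\mu_T$ at which all arcs of $T$ are tight.*
2. *Every chord satisfies $\mu_T\cdot f(ab)\le h(ab)$. The inequality is strict unless $ab$ is trivial or is a chord of $T$.*
3. *The point $\mu=\mu_T$ satisfies $\mu_k-\mu_{k+1}\le1$ for all $k$, and $\mathbf 1\cdot\mu\ge-n(n-1)/2$.*

### 3.3. Proofs of Theorem 3.1 and Proposition 3.2

*Proof of Theorem 3.1 assuming Proposition 3.2.* We use two standard facts about a polyhedron that has a vertex. The graph of its vertices and bounded edges is connected. Its recession cone is generated by the directions of its unbounded edges.

By Proposition 3.2(1) and (2), the point $\mu_T$ is a vertex of $P_0$ at which exactly $n$ inequalities are tight, and these are linearly independent. So exactly $n$ edges leave $\mu_T$, one for each $\alpha\in T$. In the interior of the edge for $\alpha$, the tight arcs are those of $T\smallsetminus\{\alpha\}$. There are two cases.

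- *The set $T\smallsetminus\{\alpha\}$ contains a transverse arc.* By Lemma 2.2(2), it lies in a triangulation $T'\ne T$. The vertex $\mu_{T'}$ lies on our edge. It differs from $\mu_T$, because $\alpha$ is not tight there. Hence the edge is $[\mu_T,\mu_{T'}]$.
- *The arc $\alpha$ is the only transverse arc of $T$.* By (2.5), the ray $\mu_T-\mathbb R_{\ge0}\mathbf 1$ stays in $P_0$ and keeps $T\smallsetminus\{\alpha\}$ tight. Hence the edge is this ray.

The set of vertices $\mu_T$ is thus closed under adjacency. By connectedness, it is the set of all vertices. This proves the first point.

It follows that the recession cone of $P_0$ is $-\mathbb R_{\ge0}\mathbf 1$, so $P$ is bounded. By Proposition 3.2(3), every vertex of $P_0$ satisfies the inequality of $\kappa$ strictly. The vertices of $P$ are therefore the $\mu_T$, together with one point in the interior of each unbounded edge of $P_0$. At such a point the tight set is $(T\smallsetminus\{\alpha\})\cup\{\kappa\}$.

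So exactly $n$ inequalities are tight at each vertex of $P$. By Lemma 2.2(4), the tight sets are precisely the maximal simplices of $\mathcal K_n$. This proves the second point.

Finally, all heights are positive, so $0$ is interior to $P$. The third point follows by taking the polar polytope. ∎

The proof of Proposition 3.2 uses three lemmas. The first is where the choice of waists matters.

**Lemma 3.3.** *Let $a_1<a_2<a_3<a_4$ be sides. There are numbers $\omega_{ij}>0$ and $\eta>0$ such that, for all $\mu$ and $t$, the slacks $\delta_{ij}=\delta(a_ia_j)$ satisfy*
$$\omega_{13}\delta_{13}+\omega_{24}\delta_{24}
=\omega_{12}\delta_{12}+\omega_{23}\delta_{23}+\omega_{34}\delta_{34}+\omega_{14}\delta_{14}+t\eta. \tag{3.3}$$

*Proof.* To each side $a$ attach the point $p_a=\big(m_a,\tfrac12Q_a(0)\big)\in\mathbb R^2$. Evaluating (2.2) at $0$ gives
$$p_b-p_a=(m_b-m_a)\,(1,c_{ab}). \tag{3.4}$$

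These points are in strictly convex position. Indeed, let $a<b<d$, and write $m_b=rm_a+(1-r)m_d$ with $0<r<1$. The polynomial $Q_b-rQ_a-(1-r)Q_d$ is constant. It is negative at $m_b$, where $Q_b<0$ and $Q_a,Q_d>0$. So $p_b$ lies strictly below the segment $[p_a,p_d]$.

Write $p_i,m_i$ for $p_{a_i},m_{a_i}$. The diagonals $[p_1,p_3]$ and $[p_2,p_4]$ meet in their interiors. Hence there are $A_1,A_3>0$ and $A_2,A_4<0$ with
$$\sum_iA_i=0,\qquad\sum_iA_ip_i=0 .$$
For any $Z_1,\dots,Z_4\in\mathbb R^2$, expanding the sum gives the stress relation
$$\sum_{i<j}A_iA_j\,(Z_j-Z_i)\cdot(p_j-p_i)
=\Big(\sum_iA_i\Big)\Big(\sum_iA_i\,Z_i\cdot p_i\Big)-\Big(\sum_iA_iZ_i\Big)\cdot\Big(\sum_iA_ip_i\Big)=0. \tag{3.5}$$

Next let $N_a(x)=(x-m_a)/|a|$. By (2.3), we have $h(ab)+1=N_a(c_{ab})-N_b(c_{ab})$. Together with (3.1), this yields
$$\delta(ab)+t=\varphi_b(c_{ab})-\varphi_a(c_{ab}),\qquad\text{where }\varphi_a=-tN_a-M_a .$$
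Each $\varphi_a$ is affine, so we can write $\varphi_{a_i}(x)=Z_i\cdot(1,x)$. By (3.4),
$$(m_j-m_i)(\delta_{ij}+t)=(Z_j-Z_i)\cdot(p_j-p_i).$$
Substituting in (3.5), we obtain
$$\sum_{i<j}A_iA_j(m_j-m_i)\,\delta_{ij}=t\eta,\qquad\text{where }\eta=-\sum_{i<j}A_iA_j(m_j-m_i).$$
The product $A_iA_j$ is positive for $ij=13,24$ and negative otherwise. So this is (3.3), with $\omega_{ij}=|A_iA_j|(m_j-m_i)$.

It remains to check that $\eta>0$. Write each $m_j-m_i$ as a sum of consecutive differences. Since $\sum_iA_i=0$,
$$\eta=-\sum_{k=1}^3(m_{k+1}-m_k)\sum_{i\le k<j}A_iA_j=\sum_{k=1}^3(m_{k+1}-m_k)(A_1+\dots+A_k)^2>0.\qquad∎$$

**Lemma 3.4.** *Let $t\ge0$, and suppose that $\delta$ vanishes on the arcs of a triangulation $T$. Then $\delta\ge0$ on all chords. If $t>0$, then $\delta>0$ on every chord that crosses a chord of $T$.*

*Proof.* We use induction on the number $N(C)$ of chords of $T$ crossing a chord $C$. By Lemma 2.2(1), this number is finite, and $N(C)=0$ implies $\delta(C)=0$.

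Suppose $N(C)>0$, and let $D$ be a chord of $T$ crossing $C$. Then $C$ and $D$ are the diagonals of a quadrilateral. We claim that each of its four edges $E$ satisfies $N(E)<N(C)$.

Regard the sides as cyclically ordered. Reversing the cyclic order if necessary, write $C=\{a,a'\}$, $D=\{b,b'\}$ and $E=\{a,b\}$, with $a,b,a',b'$ in cyclic order. Let $D'$ be a chord of $T$ crossing $E$. One of its ends lies in the open interval $(a,b)$, and the other lies outside $[a,b]$. As $D'$ does not cross $D$, this other end lies in $[b',a)$. Hence $D'$ crosses $C$. Moreover $D$ crosses $C$ but not $E$, which proves the claim.

By induction, the four edges have nonnegative slack. Since $\delta(D)=0$, relation (3.3) shows that a positive multiple of $\delta(C)$ is at least $t\eta$. ∎

**Lemma 3.5.** *If $\delta\ge0$ on all chords, then $\sigma_a\ge-t$ for every side $a$.*

*Proof.* Fix $a$, take $b=\gamma^{2k}s_0$, and let $k\to+\infty$. By (2.2),
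$$\lambda^{-2k}c_{ab}=\lambda^{-2k}\,\frac{Q_b(0)-Q_a(0)}{2(m_b-m_a)}\ \longrightarrow\ \frac{\xi_0\xi_1}{\xi_0+\xi_1}>0 .$$
Hence $u_{ab}\to+\infty$, while $v_{ab}$ converges. The function $M$ is bounded, so (3.2) gives $\delta(ab)=(t+\sigma_a)u_{ab}+O(1)$. This forces $t+\sigma_a\ge0$. ∎

*Proof of Proposition 3.2.* (1) Suppose that $\mu\cdot f(\alpha)=0$ for all $\alpha\in T$. Lemmas 3.4 and 3.5, with $t=0$, give $\mu_{k+1}\ge\mu_k$ for all $k\in\mathbb Z/n$. So $\mu$ is a multiple of $\mathbf 1$. Since $T$ contains a transverse arc, (2.5) gives $\mu=0$. The $n$ vectors $f(\alpha)$ therefore span $\mathbb R^n$.

(2) Apply Lemma 3.4 with $t=1$, together with Lemma 2.2(1).

(3) The first inequality is Lemma 3.5 with $t=1$. For the second, let $ab$ be a transverse chord of $T$, so that $a^+<0<b^-$. Its slack vanishes, and (3.2) reads
$$\mu\cdot e(a^+)+\mu\cdot e(b^-)=(1+\sigma_a)u_{ab}+(1+\sigma_b)v_{ab}\ \ge\ 0 .$$
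Thus $\mu_k\ge0$ for some $k$. The first inequality then gives $\mu_{k+i}\ge-i$ for $0\le i\le n-1$. Summing over $i$ finishes the proof. ∎

## 4. The facets of $P$

By Theorem 3.1, the combinatorial type of $P$ depends only on $n$. Call it $P_{(n)}$.

**Lemma 4.1.** *Up to combinatorial equivalence, the facets of $P_{(n)}$ are as follows.*

- *A transverse arc gives the associahedron of an $(n+2)$-gon.*
- *A peripheral arc of span $j$ gives the product of $P_{(n-j+1)}$ with the associahedron of a $(j+1)$-gon.*
- *The core gives the cyclohedron of dimension $n-1$.*

*Proof.* The facet of a quasi-arc is dual to its link in $\mathcal K_n$.

Cutting along a transverse arc leaves an $(n+2)$-gon, as explained in Appendix A. Cutting along a peripheral arc of span $j$ leaves a $(j+1)$-gon and a Möbius strip with $n-j+1$ marked points. The link is then the join of the complexes of these two pieces.

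The link of $\kappa$ is the complex of peripheral arcs. Send $s_ks_{k+j}$ to the diagonal $\{k,k+j\}$ of a $2n$-gon, together with its image under the half-turn. This identifies the link with the complex of centrally symmetric dissections of the $2n$-gon, which is dual to the cyclohedron [Si]. ∎

**Remark 4.2.** The normal fan of $P_0$ consists of the cones spanned by the strips along compatible arcs. Its support is the polar of the recession cone, namely the half-space $\{\mathrm d\ell\ge0\}$. For our waists, this recovers the triangulation of the weakly admissible cone in [GP], and shows that it is *regular*: its cones are the domains of linearity of a convex function. Wilson's shellability theorem also follows from Theorem 3.1, since boundaries of polytopes are shellable [BM].

## 5. Regular Möbius strips

### 5.1. Explicit inequalities

Fix $q>1$, and take $\xi_k=q^k$ and $\lambda=q^{n/2}$. Write $\nu_k=\mu_k-\mu_{k+1}$, so that $\sum_k\nu_k=0$. From now on $t=1$. We evaluate (2.3) and (3.2).

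For the peripheral chord $s_ks_{k+j}$, with $j\ge1$,
$$u=\frac{q(q^j-q)}{q^2-1},\qquad v=\frac{1-q^{1-j}}{q^2-1},\qquad
\delta=u(1-\nu_k)+v(1-\nu_{k+j})+\sum_{k<i<k+j}\nu_i. \tag{5.1}$$

For the transverse chord $(\gamma s_l)s_k$, with $x=q^{\,n/2-(k-l)}$,
$$u=\frac{1+q/x}{q^2-1},\qquad v=\frac{1+qx}{q^2-1},\qquad
\delta=u(1-\nu_l)+v(1-\nu_k)-\mu_l-\mu_k. \tag{5.2}$$

In particular, $P$ is invariant under cyclic permutation of the coordinates. For $q=4$ it is a rational polytope.

### 5.2. Short cores and the complex $\mathcal K'_n$

When the core is short, its facet can be pushed into $P_0$ far enough to remove the facets of the outer loops.

**Theorem 5.1.** *Let $n\ge2$. For $q>1$ close enough to $1$, the set*
$$P'=P_0\cap\Big\{\mathbf 1\cdot\mu\ \ge\ \frac{3}{2\log q}\Big\}$$
*is a simple polytope of dimension $n$, dual to $\mathcal K'_n$. The new inequality corresponds to $\kappa$.*

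*Proof.* Call a triangulation *looped* if it contains an outer loop. Lemma 2.2(1) and (3) have three consequences.

- (a) If $O_k\in T$, then $L_k$ belongs to $T$ and is its only transverse arc. In particular, $T$ has no other outer loop.
- (b) If $T$ is not looped, it contains an arc $(\gamma s_l)s_k$ with $0<k-l<n$. Otherwise its only transverse arc would be some $L_k$, and $O_k$ could be added.
- (c) If $T$ has only one transverse arc, it is looped. Indeed, its set $B$ of $n-1$ peripheral arcs lies in a compatible set $B\cup\{L_k,O_k\}$. This set has at most $n$ elements, so $O_k\in B$.

We first show that the new hyperplane separates the looped vertices of $P_0$ from the others. Fix $T$, write $\mu=\mu_T$ and $\theta=(\log q)\,\mathbf 1\cdot\mu$, and let $q\to1$.

By Proposition 3.2(3), all $\nu_i\le1$. Since they sum to zero, they are bounded. Hence $(\log q)\,\mu_i=\theta/n+o(1)$ for every $i$.

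In (5.1), both $u$ and $v$ tend to $(j-1)/2$. In (5.2), both $u\log q$ and $v\log q$ tend to $1$. So if $(\gamma s_l)s_k$ is a chord of $T$, the vanishing of its slack gives
$$\nu_l+\nu_k=2-\frac{2\theta}{n}+o(1). \tag{5.3}$$

Suppose $O_k\in T$. By (a), equation (5.3) holds with $l=k$. Then (5.1) gives
$$0=\delta(s_ks_{k+n})=(n-1)(1-\nu_k)-\nu_k+o(1)=\theta-1+o(1).$$

Suppose instead that $T$ is not looped, and take $l,k$ as in (b). The chords $s_ls_k$ and $s_ks_{l+n}$ have spans summing to $n$, and nonnegative slacks. Thus
$$0\le\delta(s_ls_k)+\delta(s_ks_{l+n})=\frac{n-2}{2}\,(2-\nu_l-\nu_k)-(\nu_l+\nu_k)+o(1)=\theta-2+o(1).$$

There are finitely many triangulations. So for $q$ close to $1$, we have $\theta<3/2$ at all looped vertices and $\theta>3/2$ at all the others. Vertices of the second kind exist: extend $(\gamma s_0)s_1$ to a triangulation and use (a). Hence $P'$ is a simple polytope of dimension $n$.

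We now list its vertices. By (c) and Theorem 3.1, the unbounded edges of $P_0$ start at looped vertices and have direction $-\mathbf 1$, so they miss $P'$. A bounded edge leaving a looped triangulation $T\ni O_k$ can reach a non-looped one only by removing $O_k$. That edge does reach one. Indeed, its other end contains $L_k$ but not $O_k$, so it is not looped by (a).

The tight sets at the vertices of $P'$ are therefore the non-looped triangulations, and the sets $(T\smallsetminus\{O_k\})\cup\{\kappa\}$ with $O_k\in T$. By (a), all of these are simplices of $\mathcal K'_n$.

Conversely, let $\Sigma$ be a simplex of $\mathcal K'_n$.

- If $\kappa\notin\Sigma$, extend $\Sigma$ to a triangulation $T$. Either $T$ is not looped, or it contains some $O_k$ and $\Sigma\subset T\smallsetminus\{O_k\}$.
- If $\kappa\in\Sigma$, then $\Sigma\smallsetminus\{\kappa\}$ consists of peripheral arcs and at most one $L_j$. By Lemma 2.2(3), it lies in a triangulation $T$ containing some $O_k$. So $\Sigma\subset(T\smallsetminus\{O_k\})\cup\{\kappa\}$.

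The tight sets are thus exactly the maximal simplices of $\mathcal K'_n$. ∎

Taking the polar of $P'$ about an interior point completes the proof of Theorem 1.1.

## Appendix A. Combinatorics of the arcs

We say that $s_ks_{k+j}$ *encloses* the sides $s_i$ with $k<i<k+j$, and similarly for its translates. Three rules follow directly from the definition of crossing.

- A peripheral chord crosses a transverse chord exactly when it encloses one of its ends.
- The chord $s_ks_{k+j}$ crosses one of its own translates exactly when $j>n$.
- The chords $(\gamma s_l)s_k$ and $(\gamma s_{l'})s_{k'}$ cross exactly when $(l-l')(k-k')<0$.

On transverse chords, $\gamma$ acts by $(l,k)\mapsto(k,l+n)$. Hence $(l,k)$ crosses none of its translates exactly when $0\le k-l\le n$. This gives the table of Section 2.3. The values $k-l=0$ and $k-l=n$ give the arcs $L_k$.

*Proof of Lemma 2.2.* We start with (3). Some side $s_k$ is enclosed by no chord of $B$. This is clear if $B$ is empty. Otherwise take a chord $s_ks_{k+j}$ of $B$ with largest span. A chord enclosing $s_k$ would either cross it or have larger span.

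By invariance, no translate of $s_k$ is enclosed either. This condition is equivalent to the compatibility of $L_k$ with $B$. It also implies that $O_k$ is compatible with $B$, since a peripheral chord crossing a chord of $O_k$ must enclose one of its ends.

The chords of $O_k$ enclose exactly the sides outside the orbit of $s_k$. So a transverse arc is compatible with $O_k$ exactly when both its ends are in that orbit, that is, when it is $L_k$. Finally, if $j<k<j+n$, the chord $(j,j+n)$ of $L_j$ crosses the chord $(k,k)$ of $L_k$.

We turn to (1) and (2). Every triangulation contains a transverse arc. This follows from (3) if $n\ge2$, and for $n=1$ the only arc is $L_0$.

Let $\beta$ be a transverse arc, with chord $C=(\gamma s_l)s_k$. The chords $C$ and $\gamma C$ bound a polygon whose $n+2$ vertices are the sides
$$\gamma s_l,\dots,\gamma s_k\qquad\text{and}\qquad s_k,\dots,s_{l+n}.$$
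Its other edges are trivial chords. Its translates form a bi-infinite chain that tiles $\widetilde\Pi$.

Therefore the arcs compatible with $\beta$ and distinct from it correspond bijectively to the diagonals of this polygon. Compatible arcs correspond to non-crossing diagonals.

A triangulation of an $(n+2)$-gon has $n-1$ diagonals, and every other diagonal crosses one of them. Each of its diagonals can be flipped. Also, any chord runs through only finitely many polygons of the chain. Taking $\beta\in T$ proves (1), and taking $\beta\in T\smallsetminus\{\alpha\}$ proves (2).

For (4), the listed sets are simplices with $n$ elements, so it suffices to show that every simplex lies in one of them. A simplex without $\kappa$ lies in a triangulation. Consider a simplex $B\cup\{\kappa\}$. If $n\ge2$, then by (3) the set $B$ lies in a triangulation whose only transverse arc is some $L_k$. If $n=1$, then $B$ is empty and we take $T=\{L_0\}$. ∎

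## Appendix B. Three-dimensional example: the Möbius strip with three spikes

Take $n=3$ and $q=4$, so that $\lambda=8$. Formulas (5.1) and (5.2) give thirteen inequalities, with $k\in\mathbb Z/3$.

| Quasi-arc | Inequality | Facet of $P$ |
|---|---|---|
| $B_k=s_ks_{k+2}$ | $63\mu_k-84\mu_{k+1}+21\mu_{k+2}\le65$ | hexagon |
| $O_k$ | $273(\mu_k-\mu_{k+1})\le257$ | quadrilateral |
| $L_k$ | $43\mu_k-23\mu_{k+1}\le23$ | pentagon |
| $C_k=(\gamma s_k)s_{k+1}$ | $6\mu_k+7\mu_{k+1}-3\mu_{k+2}\le4$ | pentagon |
| $\kappa$ | $\mu_0+\mu_1+\mu_2\ge-9$ | hexagon |

Up to cyclic permutation, the sixteen vertices of $P_0$ are the following.

| $T$ | $2730\,(\mu_0,\mu_1,\mu_2)$ | $\mathbf 1\cdot\mu_T$ |
|---|---|---|
| $C_0,C_1,C_2$ | $(1092,\ 1092,\ 1092)$ | $6/5$ |
| $L_0,C_0,C_2$ | $(1587,\ 237,\ 87)$ | $7/10$ |
| $L_0,C_2,B_0$ | $(621,\ -1569,\ 311)$ | $-7/30$ |
| $L_0,C_0,B_1$ | $(1242,\ -408,\ -2108)$ | $-7/15$ |
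| $L_0,O_0,B_0$ | $(184,\ -2386,\ -1646)$ | $-148/105$ |
| $L_0,O_0,B_1$ | $(184,\ -2386,\ -3856)$ | $-233/105$ |

The six looped vertices each carry an unbounded edge. So $P$ has $22$ vertices, in agreement with the count $4^{n-1}+\binom{2n-2}{n-1}$ of [BHL].

Replacing the last inequality by $\mu_0+\mu_1+\mu_2\ge-1$ cuts off exactly the looped vertices. The result is a polytope dual to $\mathcal K'_3$, with $10$ facets and $16$ vertices.
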